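# The Shortest Path Between Two Lines in Three-Dimensional Percolation: Angle Dependence and an Exact Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the distribution of the shortest path, $\ell$, between two lines in critical percolation on the cubic lattice. For lines of arbitrary position, orientation and length, we determine the logarithm of the tail probability up to constant factors. The two-lines exponent diverges as $1/\theta$ at small angle $\theta$, faster than the form fitted to simulations. In the point-line regime we find an exact exponent: a connection to the end of a line requires a detour to distance $R$ with probability of order $1/R$. If the shortest-path dimension $d_{\min}$ exists, the corresponding exponent for $\ell$ is $1+1/d_{\min}$, and the crossover into this regime scales with exponent $d_{\min}$.

## I. Introduction

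The shortest path between two points of a critical percolation system has long been studied as a model of flow between wells [1]. Its length has a distribution with a power-law regime $\ell^{-g}$, and it scales with distance as $r^{d_{\min}}$. In two dimensions, Ziff [2] obtained $g$ in terms of $d_{\min}$ from conformal invariance, and the existence of $d_{\min}$ has now been proved on the triangular lattice [3].

Paul, Havlin and Stanley [4] simulated the problem for two lines in three dimensions. They found a two-lines regime, with an exponent that they fitted by

$$g_\ell(\theta)\propto[\sin(\theta/2)]^{-0.4}. \tag{1}$$

They also found a point-line regime, with exponent $1.75$ near the end of the line and $2.2$ near its middle. Several crossovers appeared to scale with exponent $1.0$ rather than $d_{\min}$. They asked for a derivation of the exponents and an explanation of this anomaly.

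Rigorous work in three dimensions has become possible only recently. Feng [5] proved a comparison inequality for paths, and Guo, Li and Zeng [6] obtained scale-invariant estimates for one-arm and two-point probabilities. These estimates do not give the probability that a cluster avoids a line, which is what governs the tail of $\ell$. Starting from them, we find that:

(i) The two-lines exponent satisfies $c/\theta\le g_\ell(\theta)-1\le C/\theta$, so Eq. (1) fails at small angles. One formula covers all pairs of segments, including parallel ones (Theorem 1).

(ii) Measured in Euclidean distance, the point-line exponent is exactly $1$ at the end of a line. At the middle it is strictly larger than $1$ and at most $2$ (Theorem 2).

(iii) If $d_{\min}$ exists, the point-line exponent for $\ell$ at the end of a line is $1+1/d_{\min}$, and the crossover exponent $1.0$ is not asymptotic (Theorem 3).

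Results (i) and (ii) assume neither conformal invariance nor the existence of any exponent.

A $1/\theta$ divergence is what conformal field theory predicts for a cusp between line defects [7]. Our proof of (ii) counts translates of an event, an idea used for the universal arm exponents of planar percolation (see Ref. [8]). A related universal exponent, for the gaps between visits of a cluster to a line, has been studied numerically [9].

## II. Methods

### A. Notation and known estimates

We consider bond percolation on $\mathbb Z^3$ at $p_c$. Distances are in the maximum norm unless stated otherwise. The box of radius $n$ about $x$ is $\Lambda_n(x)$, its boundary is $\partial\Lambda_n(x)$, and $\Lambda_n=\Lambda_n(0)$. Radii are rounded down. We put $\pi_n=P(0\leftrightarrow\partial\Lambda_n)$, so that $\pi_0=1$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We use the Harris and BK inequalities [10].

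A *line* is the set of sites at distance less than $1$ from a straight segment, which may be a point or be unbounded. This set is connected. For a lattice segment along an axis it is just the row of sites.

For disjoint lines $A$ and $B$, let $\ell$ be the length of the shortest open path between them. Let $\rho$ be the smallest $R$ such that $A\leftrightarrow B$ in $\Lambda_R$. Both are infinite if there is no connection. We say that the exponent is $g$ if $P(t<\ell<\infty)=t^{1-g+o(1)}$.

We take two results from the literature. The first is Theorem 1.1 of Ref. [6]. There are $0<\kappa\le\alpha<1$ and $K_0$ such that, for $1\le m\le n$,

$$c(m/n)^\alpha\le \pi_n/\pi_m\asymp P(\Lambda_m\leftrightarrow\partial\Lambda_n)\le C(m/n)^\kappa, \tag{2}$$

$$P(0\leftrightarrow x\text{ in }\Lambda_{K_0n})\asymp\pi_n^2\qquad(n\le|x|\le2n). \tag{3}$$

Reference [6] is a preprint, and its proof uses an estimate from a companion paper listed there as in preparation. All our theorems depend on Eqs. (2) and (3).

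The second is Theorem 2 of Ref. [5]. Let $G$ be a finite graph, $Z$ and $S$ disjoint sets of vertices, and $T$ any set of vertices. Suppose that every fixed path $\gamma$ from $Z$ to $S$, open or not, satisfies $P_G(\gamma\leftrightarrow T)\ge p$. Then

$$P_G(Z\not\leftrightarrow T\mid Z\leftrightarrow S)\le(1-p)^{1/3}\le1-p/3. \tag{4}$$

Feng states this for a single vertex $Z$, and the version above follows by identifying the vertices of $Z$. Our values of $p$ always come from events in a fixed finite box, so Eq. (4) extends to infinite subgraphs of $\mathbb Z^3$ by exhaustion.

### B. Blocking and joining

The lemmas of this section are tools rather than new results. Lemmas 2 and 3 follow the method of Ref. [6], and Lemma 4 is a simple instance of the correlation inequalities of Ref. [11].

**Lemma 1.** *With probability at least $c(\delta)$, no open path of diameter at least $\delta n$ meets $\Lambda_n$. The number of clusters of diameter at least $\delta n$ that meet $\Lambda_n$ has second moment at most $C(\delta)$.*

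*Proof.* By Eq. (2), choose $M$ with $P(\Lambda_m\leftrightarrow\partial\Lambda_{Mm})\le1/2$ for all $m\ge1$. Cover $\Lambda_n$ by $C(\delta)$ boxes of radius $m=\lfloor\delta n/(4M)\rfloor$ and apply the Harris inequality. If $m=0$, then $n$ is bounded and we close all bonds touching $\Lambda_n$. By BK, the number of clusters has a geometric tail. ∎

The *width* $w(X)$ of a set $X$ is the largest number of distinct values that one coordinate takes on $X$.

**Lemma 2.** *There is an integer $K$ such that, for nonempty $X,Y\subset\Lambda_n$,*

$$P(X\leftrightarrow Y\text{ in }\Lambda_{Kn})\ge c\,\frac{\pi_n^2}{\pi_{w(X)}\pi_{w(Y)}}. \tag{5}$$

*If both widths are at least $\delta n$, this probability is at least $c(\delta)$. If in addition $X$ is at distance at least $\delta n$ from a site $z$, such a bound still holds when the path must avoid $\Lambda_m(z)$, for $1\le m\le\eta(\delta)n$.*

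*Proof.* Take an integer $K\ge2K_0+1$ and consider connections in $\Lambda_{Kn}$. By Eqs. (2) and (3), any two sites of $\Lambda_n$ are connected with probability at least $c\pi_n^2$.

Let $k=w(X)$ and choose $x_1,\dots,x_k\in X$ with $|x_i-x_j|\ge|i-j|$. Given a set $T$, let $N$ count the $x_i$ connected to $T$, and put $p_i=P(x_i\leftrightarrow T)$.

Suppose that $x_i$ and $x_j$ are both connected to $T$. If they lie in different clusters, the connections are disjoint. Otherwise take an open tree joining $x_i$, $x_j$ and a site of $T$. It contains an arm of radius $|i-j|/2$ from one of the two sites, and a bond-disjoint path from the other to $T$. By BK, the total probability is at most $p_ip_j+(p_i+p_j)\pi_{|i-j|/2}$.

Since $\alpha<1$, Eq. (2) gives $\sum_{j=0}^k\pi_j\le Ck\pi_k$. Thus $EN^2\le(EN)^2+Ck\pi_kEN$, and

$$P(X\leftrightarrow T)\ge c\min\{1,\ \min_i p_i/\pi_k\}.$$

Apply this first to $Y$ with $T$ a single site, and then to $X$ with $T=Y$. This gives Eq. (5).

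For the last claim, a path from $X$ that visits $\Lambda_m(z)$ joins it to $\partial\Lambda_{\delta n}(z)$. This has probability at most $C(\eta/\delta)^\kappa$, which is small for small $\eta$. ∎

**Lemma 3.** *Let $G$ be an induced subgraph of $\mathbb Z^3$ containing $\Lambda_{2Kn}(y)$. Let $Z$ be a finite set disjoint from $\Lambda_{2n}(y)$, and let $T\subset\Lambda_{2n}(y)$ be nonempty. Then*

$$P_G(T\leftrightarrow Z)\ge c\,\frac{\pi_n}{\pi_{w(T)}}\,P_G(\Lambda_n(y)\leftrightarrow Z).$$

*Proof.* Every path from $Z$ to $\Lambda_n(y)$ has a piece of width at least $n$ in $\Lambda_{2n}(y)$. Insert Eq. (5) into Eq. (4). ∎

### C. Clusters that avoid a set

For a finite set $U$, let $\Phi_U(X,Y)$ be the probability that some cluster meets $X$ and $Y$ but misses $U$. Let $G(U)$ be the random graph left after deleting all clusters that meet $U$. Given $G(U)$, its bonds are independent with parameter $p_c$. Hence $\Phi_U(X,Y)=E[P_{G(U)}(X\leftrightarrow Y)]$.

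**Lemma 4.** *For any set $F$,*

$$E\big[\mathbf 1_{\{U\not\leftrightarrow F\}}P_{G(U)}(X\leftrightarrow Y)\big]\ge P(U\not\leftrightarrow F)\,\Phi_U(X,Y).$$

*The same holds for percolation on any subgraph of $\mathbb Z^3$.*

*Proof.* Both factors in the expectation are decreasing functions of the configuration, so the Harris inequality applies. ∎

## III. Non-Parallel Wells

### A. The two-lines regime

#### 1. Angle dependence

Let $a_0$ and $b_0$ be closest points of the two segments, at Euclidean distance $r$. Since the lines are disjoint, $r\ge1$. Cutting at these points splits each segment into two *arms*, possibly of length zero.

There are four pairs consisting of an arm of $A$ and an arm of $B$. For pair $i$, let $\theta_i\in[0,\pi]$ be the angle between the arms and $L_i$ the shorter of their lengths. Define

$$J(t)=\sum_i\frac1{\theta_i}\ln\min\Big\{t,\ 1+\frac{\theta_iL_i}{r}\Big\}, \tag{6}$$

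where a term with $\theta_i=0$ is read as $L_i/r$.

**Theorem 1.** *There are universal constants such that, for any two disjoint lines and all $t\ge t_0r^4$,*

$$e^{-C(1+J(t))}\le P(\ell>t)\le Ce^{-cJ(t)}. \tag{7}$$

The event $\{\ell>t\}$ includes $\ell=\infty$, so letting $t\to\infty$ also estimates the probability of no connection.

For two infinite rays whose closest points are their ends, $J(t)=\theta^{-1}\ln t$. The rays are therefore almost surely connected, and

$$c/\theta\le g_\ell(\theta)-1\le C/\theta\qquad(0<\theta\le\pi). \tag{8}$$

If the exponent does not exist, Eq. (8) holds for the corresponding upper and lower limits.

To prove the theorem, it suffices to treat one pair of arms. The lower bounds for the four pairs multiply by the Harris inequality, and for the upper bound we keep the pair with the largest term.

Write the arms as $a_0+su$ and $b_0+s'u'$, with Euclidean unit vectors $u,u'$. Because $a_0,b_0$ are closest points, $(a_0-b_0)\cdot(su-s'u')\ge0$. The distance between these two points of the arms is thus comparable to $r+|su-s'u'|$. For $s\le L$, the local separation of the arms is therefore comparable to

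$$\sigma(s)=r+\theta s.$$

A site of either arm near parameter $s$ is at distance at least $c\sigma(s)$ from the other arm. For bounded $\sigma$ this follows from disjointness.

For $h\ge r$, let $I(h)$ be the integral of $ds/\sigma(s)$ over the $s\in[0,L]$ with $\sigma(s)\le h$. Then

$$I(h)=\theta^{-1}\ln\min\{h/r,\ 1+\theta L/r\}.$$

#### 2. Lower bound

A connecting path of length at most $t$ must meet the shorter arm where $\sigma\le Ct$. Divide this part of the arm at the points $s_0=0$, $s_{j+1}=s_j+\sigma(s_j)$. Each full interval contributes at least $1/5$ to $I(Ct)$, so there are at most $1+5I(Ct)$ intervals.

The sites along interval $j$ lie in a box of radius $C\sigma(s_j)$ and are at distance at least $c\sigma(s_j)$ from the other arm. By Lemma 1, none of them is connected to that arm with probability at least $c$. The Harris inequality gives

$$P(\ell>t)\ge e^{-C(1+I(Ct))}.$$

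For large $t_0$, $I(Ct)$ is at most twice the corresponding term of $J(t)$.

#### 3. Upper bound

Fix a large constant $M$. Put $s_1=r$ and $s_{j+1}=s_j+M\sigma_j$, where $\sigma_j=\sigma(s_j)$. The parts of the two arms with parameter in $[s_j,s_j+\sigma_j]$ have width at least $c\sigma_j$, and they lie within distance $C\sigma_j$ of each other. By Lemma 2, they are joined with probability at least $c$ inside the Euclidean ball of radius $K_1\sigma_j$ about $a_0+s_ju$. Here $K_1$ does not depend on $M$.

These attempts can be made independent. If $\theta\le1/(2K_1)$, the balls are disjoint once $M>4K_1$.

If $\theta>1/(2K_1)$, all balls before the $j$th lie within distance $3K_1\sigma_{j-1}\le6K_1^2\sigma_j/M$ of $a_0$. The $j$th piece of the first arm is at distance at least $c\sigma_j$ from $a_0$. For large $M$, the last part of Lemma 2 lets the $j$th path avoid all earlier balls.

Keep the attempts with $s_{j+1}\le L$ and $\sigma_{j+1}\le ct^{1/3}$. Their balls contain at most $t$ sites, so any success gives $\ell\le t$. The interval $[0,r]$ contributes at most $1$ to $I$, and each later interval at most $M$. There are therefore at least $I(ct^{1/3})/M-2$ attempts.

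For $t\ge t_0r^4$ we have $ct^{1/3}/r\ge t^{1/12}$. Hence $I(ct^{1/3})$ is at least $1/12$ of the corresponding term of $J(t)$. This proves Theorem 1. ∎

#### 4. Complex configurations

When the arms have different lengths, several two-lines regimes follow one another. Put the origin at a site nearest to $b_0$, and suppose that $\theta_i\ge\delta$ whenever $L_i>0$.

**Proposition 1.** *For $r\le s\le R$, with constants depending only on $\delta$,*

$$P(\rho>R)\asymp P(\rho>s)\,P(A\not\leftrightarrow B\text{ in }\Lambda_R\setminus\Lambda_s), \tag{9}$$

*and $P(\rho>2R)\asymp P(\rho>R)$. If both lines leave $\Lambda_{K_2R}$, where $K_2$ is a large universal constant, then $P(R<\rho<\infty)\asymp P(\rho>R)$.*

*Proof.* We use the following geometric fact.

(∗) A path from $A$ to $B$ that contains a site of norm $m$ has diameter at least $c\delta m$.

Indeed, its endpoint on $B$ either has norm at most $m/2$ or is at distance at least $c\delta m$ from $A$.

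The upper bound in Eq. (9) is independence. For the lower bound, a connection in $\Lambda_R$ that lies in neither region meets $\partial\Lambda_s$. By (∗) and Lemma 1, all such connections are absent with probability at least $c$, and the Harris inequality applies. The same argument gives the doubling property.

Finally, by Lemma 2 the lines are joined outside $\Lambda_R$ with probability at least $c$. This event is independent of $\{\rho>R\}$. ∎

By Eq. (9), an arm that has ended affects only the amplitude of later regimes. This accounts for the succession of the angles $\theta$ and $\pi-\theta$ observed in Ref. [4].

### B. Point-line configurations

#### 1. The exact exponent

We now consider distances at which $A$ is small and $B$ is still long. Let the segment defining $B$ pass through the origin in an arbitrary direction $v$. By lattice symmetry we may take $v_1=|v|=1$. We distinguish two cases:

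- In the *end* configuration, the segment is $\{sv:-W_1\le s\le0\}$.
- In the *middle* configuration, the segment contains $\{sv:|s|\le W_1\}$.

Let $A\subset\Lambda_D$ have diameter $W_2\ge0$, where $D\ge1$ is an integer. Suppose that some site $a\in A$ is at distance at least $\delta D$ from $B$, with $0<\delta\le1$. Put

$$q=P(\ell=\infty)\,\pi_D/\pi_{W_2}.$$

For example, $q\asymp\pi_r$ for a point at distance $r$ from the end of $B$. When $W_2\asymp D$, we have $q\asymp P(\ell=\infty)$, which is estimated by Theorem 1.

**Theorem 2.** *There are universal constants $\epsilon>0$ and $K_2$ such that the following holds for $2D\le R\le W_1/K_2$, with constants depending only on $\delta$. In the end configuration,*

$$P(R<\rho<\infty)\asymp q\,D/R. \tag{10}$$

*In the middle configuration,*

$$cq\,(D/R)^2\le P(R<\rho<\infty)\le Cq\,(D/R)^{1+\epsilon}. \tag{11}$$

The idea behind Eq. (10) is that a large cluster meeting a line has exactly one first point of contact. Only a bounded number of clusters of size $R$ meet a stretch of length $R$, so first points have density of order $1/R$.

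For the proof, let $z_j$ be the site with $z_j-jv\in(-\frac12,\frac12]^3$. Its first coordinate is $j$, and

$$z_j-z_i\in B\quad\text{whenever }(j-i)v\text{ lies on the segment}. \tag{12}$$

#### 2. Upper bounds

*Separating the scales.* Put $n=2D+1$. The event $\{R<\rho<\infty\}$ implies two independent events:

- In $\Lambda_{2D}$, the set $A$ is connected to $\partial\Lambda_{2D}$ but not to $B$.
- In the shell $\Lambda_R\setminus\Lambda_{2D}$, some cluster of the shell joins $\partial\Lambda_n$ to $\partial\Lambda_R$ and misses $B$. We call this event $\mathcal E$.

The first event has probability at most $Cq$. To see this, note that Lemma 1 and the Harris inequality give

$$P(A\not\leftrightarrow B\text{ in }\Lambda_{2D})\le CP(\ell=\infty).$$

This suffices if $W_2\ge\delta D/2$, since then $\pi_D/\pi_{W_2}\ge c$. Otherwise $A$ is at distance at least $\delta D/2$ from $B$, so $P(\ell=\infty)\ge c$ by Lemma 1. In that case Eq. (2) gives $P(A\leftrightarrow\partial\Lambda_{2D})\le C\pi_D/\pi_{W_2}$.

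It remains to bound $P(\mathcal E)$. Put $b=4Kn$. We may assume $R\ge1000b$, since otherwise the first event already gives the result. Let

$$U=\{x\in B: b\le|x_1|\le R/2\}.$$

Apply Lemma 4 in the shell, with $F$ the part of the shell in $\Lambda_{2Kn}\cup\partial\Lambda_R$. By Lemma 1, $P(U\not\leftrightarrow F)\ge c$. On this event the clusters of $U$ do not reach the boundary of the shell, so they are also its clusters in the whole lattice. Therefore

$$P(\mathcal E)\le C\,E\big[\mathbf 1_{\{U\not\leftrightarrow\Lambda_{2Kn}\}}P_{G(U)}(\Lambda_n\leftrightarrow\partial\Lambda_R)\big].$$

By Lemma 3, for every $V\subset\Lambda_{2n}$ of width at least $n$,

$$P(\mathcal E)\le C\,\Phi_U(V,\partial\Lambda_R). \tag{13}$$

*Counting translates.* For integers $0\le k\le R/(24b)$, put

$$y_k=z_{3bk},\qquad V_k=\{z_j:3bk\le j\le3bk+n\}.$$

Let $E_k$ be the event that some cluster meets $V_k$ and $\partial\Lambda_R(y_k)$ and misses $y_k+U$. Let $N$ be the number of these events that occur. Equation (13), with $V=V_k-y_k$, gives

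$$P(\mathcal E)\le C\,(b/R)\,EN. \tag{14}$$

If $k<k'$, then $V_k\subset y_{k'}+U$ by Eq. (12). One cluster therefore cannot realize both $E_k$ and $E_{k'}$. All the clusters involved meet $\Lambda_R$ and have diameter at least $R/2$, so Lemma 1 gives $EN^2\le C$. This proves the upper bound in Eq. (10).

*The middle configuration.* Here we show that $N$ is usually zero. Put $S=\bigcup_kV_k$, $Z=\partial\Lambda_{R/2}$ and

$$T=\{z_j:\ |j|\le R/4,\ \ j\bmod3b\in[b,2b]\}.$$

By Eq. (12), $T\subset y_k+U$ for every $k$. If $N>0$, some cluster therefore meets $S$ and $Z$ and misses $T$. Lemma 4 with $F=Z$, together with Lemma 1, gives

$$P(N>0)\le\Phi_T(S,Z)\le C\,P(Z\leftrightarrow S,\ Z\not\leftrightarrow T).$$

Fix a path $\gamma$ from $Z$ to a site $z\in S$, and let $10b\le m\le R/30$. The path has a piece of width at least $m$ in $\Lambda_{2m}(z)\setminus\Lambda_m(z)$. The set $T\cap\Lambda_{2m}(z)$ also has width at least $m$. By Lemma 2, they are joined in $\Lambda_{2Km}(z)\setminus\Lambda_{\eta m}(z)$ with probability at least $c$, where $\eta$ is universal.

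Along a geometric sequence of values of $m$ with a large ratio, these events are independent. Hence $P(\gamma\not\leftrightarrow T)\le C(b/R)^{6\epsilon}$ for a universal $\epsilon>0$. Equation (4) now gives $P(N>0)\le C(b/R)^{2\epsilon}$, and so

$$EN\le[EN^2\,P(N>0)]^{1/2}\le C(b/R)^\epsilon.$$

With Eq. (14), this proves the upper bound in Eq. (11).

#### 3. Lower bounds

Put $n=K_2R$, $Z=\partial\Lambda_n$ and $U=B\cap\Lambda_R$. We first find a set $X\subset\Lambda_{30D}$, at distance at least $D$ from $B$, such that

$$\Phi_U(X,Z)\ge c\,(D/R)^\mu, \tag{15}$$

where $\mu=1$ at the end and $\mu=2$ in the middle.

We use the transverse coordinates $h_i(x)=x_i-v_ix_1$, for $i=2,3$. They change by at most $1$ along a bond and satisfy $|h_i|<2$ on $B$.

By Lemma 2, the set $\{z_0,\dots,z_n\}$ is connected to its translate by $8ne_2$ with probability at least $c$. By Eq. (2), a cluster meeting $\Lambda_n$ is unlikely to leave $\Lambda_{Mn}$ when $M$ is a large constant. So with probability at least $c$ there is a cluster $\mathcal C\subset\Lambda_{Mn}$ that contains some $z_j$, has diameter at least $7n$, and on which $h_2$ varies by at least $7n$.

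Call a site $y$ *good* if some cluster meets $y+X$ and $y+Z$ and misses $y+U$. Each site is good with probability $\Phi_U(X,Z)$. Since $\mathcal C$ has diameter greater than $2n$, it meets $y+Z$ whenever it meets $y+X$.

*End.* Take

$$X=\{x:D\le x_1\le2D,\ |h_2(x)|,|h_3(x)|\le4\}.$$

Among the sites of $\mathcal C$ with $|h_2|,|h_3|\le3$, choose $x$ with the smallest first coordinate. If $D\le x_1-j\le2D$, then $x\in z_j+X$ and $\mathcal C$ misses $z_j+B$. Thus at least $D$ of the sites $z_j$ with $|j|\le2Mn$ are good. Taking expectations gives Eq. (15) with $\mu=1$.

*Middle.* Put $s=10D$ and $X=\{x\in\Lambda_{3s}:h_3(x)\le-s\}$. The cluster $\mathcal C$ meets at least $n/s$ of the slabs $3si\le h_2<3s(i+1)$. In each such slab choose $x\in\mathcal C$ maximizing $h_3$. Consider the sites $y$ in the middle third of the slab with

$$0\le y_1-x_1\le s,\qquad s\le h_3(y)-h_3(x)\le2s.$$

There are at least $s^3$ of them. For each, $x\in y+X$, while $y+B$ lies in the slab and above $\mathcal C$. Thus $\Lambda_{2Mn}$ contains at least $ns^2$ good sites, which gives Eq. (15) with $\mu=2$.

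*Moving the source to $A$.* Every site of $X$ can be joined to $a$ by a lattice path of at most $CD$ steps that stays at distance at least $\delta D/4$ from $B$. To construct it, move both endpoints away from the segment along coordinate directions, which is possible because distance to a segment is convex, and then go around the segment. Let $\Omega$ be the union of these paths. For large $K_2$ it lies well inside $\Lambda_n$.

Put $m=\lfloor\delta D/(16K)\rfloor$, and let $F$ consist of the sites within distance $2Km$ of $\Omega$. Write $G=G(U)$ and consider the event

$$\mathcal H=\{U\not\leftrightarrow F\cup A\cup\partial\Lambda_{2R}\}.$$

By Lemma 1 and the Harris inequality, $P(\mathcal H)\ge cP(\ell=\infty)$. On $\mathcal H$, the graph $G$ contains $F$, $A$ and everything outside $\Lambda_{2R}$.

Suppose $m\ge1$. By Lemma 3, $P_G(\Lambda_m(y)\leftrightarrow Z)$ changes by at most a constant factor when $y$ moves by at most $m$ within $\Omega$. The set $X$ is covered by $C(\delta)$ such boxes, each at most $C(\delta)$ moves from $a$. Apply Lemma 3 once more with $T=A\cap\Lambda_{2m}(a)$, whose width exceeds $\min(W_2,2m)$. We obtain, on $\mathcal H$,

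$$P_G(A\leftrightarrow Z)\ge c\,\frac{\pi_D}{\pi_{W_2}}\,P_G(X\leftrightarrow Z). \tag{16}$$

If $m=0$, then $D$ is bounded, and Eq. (16) follows by opening all bonds of $\Omega$ and using the Harris inequality.

*Completing the connection.* Every path from $A$ to $Z$ crosses $\Lambda_n\setminus\Lambda_{n/2}$. Since $W_1\ge n$ and $K_2$ is large, Lemma 2 joins such a path to $B$ outside $\Lambda_{2R}$ with probability at least $c$. By Eq. (4), on $\mathcal H$,

$$P_G(A\leftrightarrow B)\ge cP_G(A\leftrightarrow Z).$$

Together, $\mathcal H$ and $\{A\leftrightarrow B\}$ imply $R<\rho<\infty$. Equation (16) and Lemma 4 therefore give

$$P(R<\rho<\infty)\ge c\,\frac{\pi_D}{\pi_{W_2}}\,E[\mathbf 1_{\mathcal H}P_G(X\leftrightarrow Z)]\ge cq\,\Phi_U(X,Z).$$

With Eq. (15), this completes the proof of Theorem 2. ∎

### C. Path lengths and the scaling of the crossovers

To pass from $\rho$ to $\ell$ we need a precise meaning for $d_{\min}$. Call a probability *negligible* if it is $O(n^{-k})$ for every $k$.

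- Let $d_-$ be the supremum of the $d$ for which, except with negligible probability, every open path from $\Lambda_n$ to $\partial\Lambda_{2n}$ has more than $n^d$ bonds.
- Let $d_+$ be the infimum of the $d$ for which, except with negligible probability, any two sites connected in $\Lambda_n$ are joined by an open path of at most $n^d$ bonds.

Counting sites gives $d_-\ge1$ and $d_+\le3$, and Eq. (2) gives $d_-\le d_+$. We say that $d_{\min}$ *exists* if $d_-=d_+$. This is a strong form of the usual scaling hypothesis, and we do not prove it.

**Theorem 3.** *Let $0<d<d_-$, $d'>d_+$ and $k>0$. In the setting of Proposition 1, or in that of Theorem 2 with $t^{1/d}\ge2D$,*

$$P(t^{1/d}<\rho<\infty)-Ct^{-k}\le P(t<\ell<\infty)\le P(t^{1/d'}<\rho<\infty)+Ct^{-k},$$

*where $C$ depends only on $d,d',k$ and $\delta$.*

*Proof.* By the definition of $d_+$, the event $\{\rho\le t^{1/d'},\ \ell>t\}$ has negligible probability. This gives the upper bound.

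Suppose now that $\rho>t^{1/d}$ and $\ell\le t$. A shortest path contains a site $x$ with $|x|>t^{1/d}$. Its diameter is at least $c|x|$, either by (∗) or because it starts in $\Lambda_D$. It therefore crosses from $\Lambda_j(x)$ to $\partial\Lambda_{2j}(x)$ for some $j\asymp|x|$ determined by $x$.

Fix $d_1\in(d,d_-)$. For large $t$, this crossing has at most $t\le j^{d_1}$ bonds. That event has negligible probability, and summing over $x$ gives the lower bound. ∎

For a fixed finite $A$ and an infinite ray $B$, Theorems 2 and 3 give, with no hypothesis,

$$t^{-1/d_--o(1)}\le P(t<\ell<\infty)\le t^{-1/d_++o(1)}.$$

If $d_{\min}$ exists, then

$$g_{\rm end}=1+\frac1{d_{\min}},\qquad 1+\frac{1+\epsilon}{d_{\min}}\le g_{\rm middle}\le1+\frac2{d_{\min}}. \tag{17}$$

The bounds on $g_{\rm middle}$ refer to upper and lower limits if that exponent does not exist. The numerical value $d_{\min}=1.3756(6)$ [12] gives $g_{\rm end}=1.727$ and $1.727<g_{\rm middle}\le2.454$. The values measured in Ref. [4] are $1.75$ and $2.2$.

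We can now locate the crossovers. Fix $r$ and $\theta>0$. Take lines of lengths $W_2\le W_1$ whose closest points are their ends, with the longer one ending at the origin. Let $Q_\theta(R)$ be the value of $P(\rho>R)$ for the corresponding infinite rays.

Proposition 1 gives $P(\ell=\infty)\asymp Q_\theta(W_2)$, using Lemma 1 as in Sec. III.B.2. Together with Theorem 2, it yields

$$P(R<\rho<\infty)\asymp\begin{cases}Q_\theta(R), & r\le R\le W_2/C,\\[2pt] Q_\theta(W_2)\,W_2/R, & CW_2\le R\le W_1/C.\end{cases} \tag{18}$$

By Theorem 1, both expressions are bounded below by a negative power of $R$, so the errors in Theorem 3 are negligible. If $d_{\min}$ exists, the tail of $\ell$ thus follows Eq. (18) with $R=t^{1/d_{\min}+o(1)}$.

The two-lines law then gives way to the point-line law at

$$\hat\ell=W_2^{\,d_{\min}+o(1)},$$

and the crossover to two-point behavior cannot occur before $W_1^{\,d_{\min}-o(1)}$. With $d_{\min}>1$, the crossover exponent $1.0$ reported in Ref. [4] cannot be the asymptotic one.

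## IV. Parallel and Nearly Parallel Wells

The proof of Theorem 1 includes $\theta=0$. For two aligned parallel lines of length $W$ at distance $r$, it gives

$$e^{-C(1+W/r)}\le P(\ell>t)\le Ce^{-cW/r}\qquad(t\ge t_0r^4).$$

The steep initial decay seen in Ref. [4] thus lowers the tail by a factor exponential in the aspect ratio $W/r$. It does so within a range of $\ell$ that does not grow with $W$.

If the lines open at a small angle and $t$ is large, Eq. (6) becomes

$$J=\theta^{-1}\ln(1+\theta W/r).$$

This is within a factor of $2$ of $W/r$ when $\theta W\le r$, and it grows only logarithmically in $W$ when $\theta W\gg r$. The parameter that separates parallel from non-parallel behavior is therefore $\theta W/r$.

## V. Discussion and Summary

Starting from the estimates of Refs. [5,6], we have analyzed the regimes of the shortest-path distribution in which a well acts as a line. The two-lines exponent grows as $1/\theta$. At the end of a line, the Euclidean point-line exponent is exactly $1$, and at the middle it lies in $(1,2]$. We have not treated the two-point regime, in which both wells are small. Two further questions remain:

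(i) Does $g_\ell(\theta)$ exist, and what is its value? Equation (8) fixes its order but gives no closed form. It is natural to ask whether $\theta g_\ell(\theta)$ converges as $\theta\to0$, with a limit determined by the decay rate for parallel wells.

(ii) Is $d_-=d_+$ in three dimensions? This is the only additional hypothesis needed for Eq. (17) and for the scaling of the crossovers.
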